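# Rigid Observers: Just Killing Observers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational force measured by a family of observers has exactly the Lorentz form when the family is rigid. The Herglotz–Noether theorem says that a rotating rigid family follows a Killing vector field, but its known proofs require the Weyl tensor to vanish. Here it is extended to four-dimensional Einstein spacetimes with no restriction on Petrov type or symmetry. A rigid family is Killing if it has a light cylinder, or if its rotation dominates the curvature at a single event. In an analytic spacetime it is enough that the tidal field along one specified geodesic segment be at most one sixth of the squared vorticity. Explicit examples show that the conclusion fails in linearized gravity and for Ricci-flat metrics of Euclidean signature.

## 1. Introduction

Jantzen, Carini and Bini [1,2] place the various splittings of spacetime in one framework, in which the geodesic equation becomes a nonlinear analogue of the Lorentz force law (see also [3]). The measured force has a gravitoelectric term, a gravitomagnetic term, and a third term proportional to the expansion tensor of the observers. The analogy is exact when the third term vanishes, that is, when the observers are Born rigid.

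In [1] such observers are said to follow Killing trajectories, which would supply time-independent potentials for the gravito-fields. Without rotation this is false already in Minkowski spacetime, as the Fermi frame of an arbitrarily accelerated worldline shows. With rotation, and with the vacuum field equations imposed, it is an old problem. Three lines of earlier work bear on it.

1. Herglotz and Noether [4] proved it in flat spacetime. Wahlquist and Estabrook [5,6] extended it to constant curvature and then to conformally flat spacetimes, and Hu [7] treated higher dimensions.

2. Rayner, Pirani and Williams, and Boyer [8] studied the integrability conditions in curved spacetime. Wahlquist and Estabrook [5] reduced the rotating case in Einstein spaces to fourteen ordinary differential equations with algebraic side conditions, but did not decide whether non-Killing solutions exist.

3. Bassett [9] has recently announced proofs of the related shear-free fluid conjecture. These require $\rho+p\neq0$ and so exclude Einstein spacetimes.

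To my knowledge, vanishing Weyl curvature remains the weakest curvature hypothesis under which the theorem has been proved. The results below allow Weyl curvature of any type.

Throughout, $g$ is a smooth four-dimensional Lorentz metric with ${\rm Ric}=\Lambda g$ and Weyl tensor $C$. The unit timelike field $u$ is rigid on a connected open set $\mathcal U$, with acceleration $a$, vorticity vector $w$, and $W=|w|$. We call $u$ *Killing* if it is proportional to a Killing field near each point of $\mathcal U$. Norms are Euclidean norms of components in an orthonormal frame containing $u$.

**Theorem 1.** *There is an integer $k$, and for each $K>0$ a number $\varepsilon>0$, both independent of the spacetime, with the following property. If at one event $W\neq0$ and*

$$|a|\le KW,\qquad -2W^2\le\Lambda\le KW^2,\qquad |\nabla^jC|\le\varepsilon W^{2+j}\quad(0\le j\le k),$$

*then $u$ is Killing.*

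**Theorem 2.** *Let $u$ be proportional to a vector field $\xi$ that extends smoothly to a boundary point of $\mathcal U$. Suppose that $g(\xi,\xi)$ vanishes there and has a nonzero spacelike gradient. Then $u$ is Killing.*

Thus a rigid family with a light cylinder is Killing, however strong the curvature. In analytic spacetimes, such as Kerr, there is an explicit criterion that involves neither curvature derivatives nor a bound on $a$.

**Theorem 3.** *Let $g$ be analytic. At an event of $\mathcal U$ with $W\ne0$, let $T$ be a unit vector orthogonal to $u$, $a$ and $w$. Suppose that the geodesic with initial tangent $T$ exists for length $3/(2W)$, and that along it*

$$|{\rm Riem}(Y,T)T|\le\tfrac16W^2|Y|\qquad\text{for all }Y.$$

*Here $W$ is the initial value, and norms refer to the parallel transported frame. Then $u$ is Killing.*

The geodesic is allowed to leave $\mathcal U$, so the rigid body may be arbitrarily small.

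The idea of the proof is that a rigid observer sees a fixed spatial geometry. If that geometry admits only isolated values of the gravito-fields, then the fields cannot change with time. Sections 2 and 3 make this a finite-dimensional question, Section 4 answers it, and Section 5 proves the theorems.

## 2. Rigidity: The Basics

Rigidity means that $h=g+u^\flat\otimes u^\flat$ descends to the local space $Q$ of observers. Spatial tensors are regarded as time-dependent tensors on $Q$. A dot denotes the temporal Lie derivative along $u$, and $D$ the spatial covariant derivative. In an oriented orthonormal coframe $e^i$, fix the sign of $w$ by

$$du^\flat=a\wedge u^\flat-\epsilon_{ijk}w_k\,e^i\wedge e^j .$$

The gravitoelectric field is $-a$, and the gravitomagnetic field is $2w$ up to orientation. For any spatial tensor $P$,

$$(D_iP)^{\displaystyle\cdot}=D_i\dot P+a_i\dot P,\qquad [D_i,D_j]P={\rm Riem}(h)_{ij}\,P-2\epsilon_{ijk}w_k\dot P. \tag{1}$$

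Put $v=\dot w$ and $b=\dot a$, and let $R_{ij}$ be the Ricci tensor of $h$. The identity $d^2u^\flat=0$ and the Einstein equations take the standard form [2,10]

$${\rm div}\,w=a\cdot w,\qquad {\rm curl}\,a=-2v,\qquad {\rm curl}\,w=-2a\times w,$$

$${\rm div}\,a+|a|^2+2W^2=-\Lambda,$$

$$D_{(i}a_{j)}+a_ia_j+2w_iw_j=S_{ij}:=R_{ij}+(2W^2-\Lambda)h_{ij}.$$

The trace of the last equation gives $6W^2=2\Lambda-R_{ii}$. Hence $W$, $S$ and $\mu=D\ln W$ are determined by $(Q,h)$ and $\Lambda$, and do not depend on time.

The electric part of the Weyl tensor is

$$E=S-3w\otimes w+(W^2+\Lambda/3)h .$$

In terms of its magnetic part $B$, which is symmetric and tracefree,

$$D_iw_j=B_{ij}-2a_iw_j+(a\cdot w)h_{ij}, \tag{2}$$

$$D_ia_j=S_{ij}-a_ia_j-2w_iw_j-\epsilon_{ijk}v_k. \tag{3}$$

We work where $W\neq0$ unless stated otherwise. Contracting (2) with $w_j$ gives

$$Bw=W^2(\mu+2a)-(a\cdot w)w. \tag{4}$$

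For symmetric $P$ write $(a\times P)_{ij}=\epsilon_{kl(i}a_kP_{j)l}$ and $({\rm curl}\,P)_{ij}=\epsilon_{kl(i}D_kP_{j)l}$. Write also $(a\odot w)_{ij}=a_{(i}w_{j)}$. By (2),

$${\rm curl}(w\otimes w)=-w\times B-4(a\times w)\odot w .$$

The Bianchi identity $\dot B+{\rm curl}\,E+2a\times E=w\times B$ therefore becomes

$$\beta:=\dot B=-{\rm curl}\,S-2a\times S-2w\times B-6(a\times w)\odot w. \tag{5}$$

Next take the divergence of (4). Use the Bianchi identity ${\rm div}\,B=3Ew$ and the following consequence of (2) and (3):

$$w\cdot D(a\cdot w)=S(w,w)+B(a,w)-2(a\cdot w)^2-2W^4 .$$

After eliminating $B(a,w)$ by (4), one obtains

$$|B|^2+4S(w,w)-5W^2a\cdot\mu=\tfrac12\Delta_hW^2+4W^4-3\Lambda W^2. \tag{6}$$

The right side depends only on $(Q,h)$ and $\Lambda$.

Finally, the time derivatives of (4), (2) and (3) are

$$\beta w+Bv=2W^2b-(b\cdot w+a\cdot v)w-(a\cdot w)v, \tag{7}$$

$$D_iv_j=\beta_{ij}-3a_iv_j-2b_iw_j+(b\cdot w+a\cdot v)h_{ij}, \tag{8}$$

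$$D_ib_j=-2a_ib_j-b_ia_j-2(v_iw_j+w_iv_j)-\epsilon_{ijk}\dot v_k. \tag{9}$$

The family is Killing exactly when the spacetime 1-form $a$ is closed, that is, when $v=b=0$. In that case $a=d\ln N$ locally, and $Nu$ is a Killing field.

## 3. Rigidity: Propagation and Closure

We first show that it suffices to prove the Killing property locally.

**Lemma 1.** *If $v=0$ on a nonempty open set where $W\ne0$, then $u$ is Killing on $\mathcal U$.*

*Proof.* On that open set, (8) reads $\beta_{ij}=2b_iw_j-(b\cdot w)h_{ij}$. Since $\beta$ is symmetric and tracefree, $b=\beta=0$ there.

Let $\Omega$ be a component of $\{W\ne0\}$ meeting the set, and put $U=(v,\dot v,\beta)$. Call an expression *linear* if it is linear and homogeneous in $U$, with smooth coefficients on $\Omega$. Then:

- $b$, $Dv$ and $Db$ are linear, by (7)–(9).
- $\dot\beta$ and $D\dot v$ are linear, by the time derivatives of (5) and (8).
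- $\dot\beta w$ contains $\beta$ only through $\beta w$. So (7) and its time derivative make $\dot b$ a combination of $v,b,\dot v$ with smooth coefficients.
- Consequently $D\dot b$ is linear, and so is $\ddot v$, by the time derivative of (9).
- $D_{[k}\beta_{i]j}$ is linear, by (1) applied to (8). Taking a trace, so is ${\rm div}\,\beta$.

In particular $\dot U$ is linear. On a slice transverse to $u$, the operator $D$ differs from the Levi-Civita derivative $\nabla^h$ by a smooth multiple of the time derivative. Taking one more divergence therefore gives, locally on the slice,

$$|\Delta_hU|\le{\rm const}\,(|U|+|\nabla^hU|).$$

Aronszajn's unique continuation theorem [11] on slices, together with the linear equation along worldlines, gives $U=0$ on $\Omega$.

Now let $\tilde w$ equal $w$ on $\Omega$ and zero elsewhere. It is locally Lipschitz and time independent. On each slice it solves the elliptic system

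$${\rm div}\,\tilde w=a\cdot\tilde w,\qquad {\rm curl}\,\tilde w=-2a\times\tilde w$$

almost everywhere. It is therefore smooth, and by [11] it cannot vanish on an open set. So $\Omega$ is dense in $\mathcal U$, and $v=b=0$ everywhere by continuity. ∎

We next close the equations in both space and time. Closure in time is the result of [5] recalled above.

Put $X=(w,a,v,B)$. Let $q$ stand for $\Lambda$ together with the components of $R_{ij}$ and its covariant derivatives. In a frame fixed on $Q$, the list $q$ is constant along each worldline. Call an expression *algebraic* if it is a polynomial in $X$, $q$ and $W^{-2}$.

By a *background* we mean a rotating Killing family in a spacetime of constant curvature. On a background, $B=v=b=0$ and

$$S=3w\otimes w-(W^2+\Lambda/3)h,\qquad {\rm curl}\,S=-12(a\times w)\odot w. \tag{10}$$

**Lemma 2.** *There is an algebraic scalar $G$ such that $\dot X$ and $G\,DX$ are given by universal algebraic expressions. On a background, $G\ne0$ wherever $a\times w\ne0$.*

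*Proof.* By (2), (3), (5), (7) and (8), the quantities $Dw$, $Da$, $\beta$, $b$ and $Dv$ are algebraic. Applying (1) to (2) shows that $D_{[k}B_{i]j}$ is algebraic, and differentiating (4) shows the same for $(D_kB)w$. Thus $DB$ is algebraic apart from a term $Z$ that is totally symmetric, tracefree and transverse to $w$.

The expression for $b$ contains $B$ only through $Bw$ and $Bv$. Hence $Z$ drops out of both $w_iD_ib_j$ and $w_jD_ib_j$. Equation (9), together with $w\cdot\dot v=-|v|^2$, now makes $\dot v$ algebraic. It also gives the algebraic constraint

$$\Phi_i:=w_j(D_ib_j+D_jb_i)+3a_i(b\cdot w)+3b_i(a\cdot w)+4W^2v_i=0 .$$

Let $G$ be the Gram determinant of the derivative of $\Phi$ with respect to the transverse tracefree part of $B$. Where $G\ne0$, the equation $D\Phi=0$ determines $Z$, and Cramer's rule makes $GZ$ algebraic.

It remains to evaluate this derivative on a background. Vary $B$ by a transverse tracefree $\delta B$. Then $b$ and $w_jD_jb$ are unchanged, while $\delta(Dw)=\delta B$ and $\delta(Dv)=-2w\times\delta B$. Only $D(b\cdot w)$ contributes to $\delta\Phi$, and (5) and (7) give

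$$W^2\,b\cdot w=-({\rm curl}\,S)(w,w)-2w\cdot(a\times Sw)+B(w,v)+W^2a\cdot v .$$

Using (10), the four terms contribute in order

$$\delta\Phi=(12-6+0-2)\,\delta B\,(a\times w)=4\,\delta B\,(a\times w).$$

This map is injective when $a\times w\ne0$. ∎

Where $G\neq0$, substitute the expressions of Lemma 2 into (1) applied to $X$, into (2)–(9), and into $w\cdot w=W^2$. Then differentiate any number of times in space and time, substituting again each time. The resulting rational equations in $(X,q)$ will be called the *compatibility conditions*. Every rigid family satisfies them where $WG\ne0$.

## 4. Varying the Gravito-Fields at Fixed Spatial Geometry

On a background put $n=w/W$ and $\alpha=a\cdot n$. Equations (2)–(4) and (10) give

$$\mu=-2a+\alpha n,\qquad Dn=\alpha(h-n\otimes n),\qquad D\alpha=-(\alpha^2+\Lambda/3)n. \tag{11}$$

Call an event *generic* if $a\times w\ne0$ there, and either $\alpha\ne0$ there or $\alpha\equiv0$ nearby.

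If $a\times w$ vanishes on an open set, then the transverse part of (3) gives

$$\alpha^2+W^2+\Lambda/3=0. \tag{12}$$

Backgrounds are analytic, so generic events are dense near any event with $\Lambda\ge-2W^2$.

**Lemma 3.** *Let $(X_0,q_0)$ be the data of a background at a generic event. Then $X_0$ is isolated among the complex solutions $X$ of the compatibility conditions with $q=q_0$.*

*Proof.* All scalar products and squares are extended bilinearly. For $x$ near the given point of the background space $Q$, let $\mathcal Z_x$ be the set of complex solutions. Let $\mathcal T_x$ be its tangent cone at the background value $X_0(x)$. This cone is the common zero set of the lowest-order parts of the functions vanishing on $\mathcal Z_x$. It is $\{0\}$ exactly when $X_0(x)$ is isolated [12].

By Lemma 2, spatial and time differentiation define analytic vector fields on $(x,X)$-space. Their flows preserve the family $\mathcal Z_x$, because the compatibility conditions are closed under differentiation. They also preserve the section $X_0(x)$, on which the time field vanishes. The linearized flows therefore preserve the cones.

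On the linear spans of the cones, the linearized fields satisfy (1) with background coefficients. They thus define a flat connection over the background spacetime. Its parallel sections $\delta X$ are analytic solutions of the linearized equations. They form a finite-dimensional space invariant under the Killing field $Nu$, and a section that starts in the cone stays in the cones. We must show that such a section is zero.

Choose an oriented background frame $(e_1,e_2,n)$ with $a=Ae_1+\alpha n$ and $A>0$. Put $e=e_1+ie_2$ and

$$\delta w=p_1e_1+p_2e_2,\quad p=p_1+ip_2,\quad f=\delta a\cdot n,\quad \nu=\delta B(n,e),\quad \chi=\delta B(e,e).$$

Each equation below has a companion with $i$ replaced by $-i$. Linearizing (4) and (6) gives

$$\delta B_{nn}=Wf-Ap_1,\qquad \nu=2W\,\delta a\cdot e-\alpha p,\qquad \mu\cdot\delta a=0. \tag{13}$$

Linearizing (5), and using (10) and (13), gives

$$\delta\dot B_{nn}=-6WAp_2,\qquad \dot\nu=2iW\nu,\qquad \dot\chi=-2iW\chi+6iWAp. \tag{14}$$

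**The case $\alpha\ne0$.** We show that the whole space of parallel sections is zero. Otherwise it contains an eigenvector of $Nu$, so that $N\delta\dot X=c\,\delta X$ for a constant $c$.

The function $NW$ is not constant, since $D_e(NW)=-ANW$. The equation $\dot\nu=2iW\nu$ therefore forces $\nu=0$, and likewise for its companion. By (13),

$$\delta a=fn+\frac{\alpha}{2W}\,\delta w .$$

The linearizations of (2) and (3) give

$$e\cdot D_e\delta w=\chi-2Ap,\qquad e\cdot D_e\delta a=-2A\,\delta a\cdot e .$$

With (11), these imply $\chi=-2Ap$. Now (14) gives $\dot p=-5iWp$, and the nonconstancy of $NW$ forces $p=0$. The companion vanishes too, so $\delta w=0$. Finally $\mu\cdot\delta a=-\alpha f=0$. Hence $\delta X=0$, a contradiction.

**The case $\alpha\equiv0$: first order.** Here nonzero linearized solutions do exist, and we shall need the cone. By (11), $\Lambda=0$ and $n$ is parallel. Writing a prime for $D_1$, equations (3) and (11) give

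$$A'=-W^2-A^2,\qquad W'=-2AW,\qquad D_1e_1=0,\qquad D_2e_1=-\frac{W^2}{A}e_2 .$$

The ratio $s=A^2/W^2$ obeys $s'=2A(s-1)$. It can therefore be constant only if it equals $1$.

By (13), $\delta a_1=0$. The $(2,1)$ component of the linearized (3) is then $(W^2/A+A)\,\delta a_2=0$. So $\delta a=fn$, and $\delta B_{n1}=\delta B_{n2}=0$ by (13).

The $(n,2)$, $(n,1)$ and $(1,n)$ components of the linearized (3), followed by the first equation in (14), give

$$\dot p_1=2Wp_2,\qquad \dot p_2=-2Wp_1-Af,\qquad f'=2\dot p_2,\qquad \dot f=-4Ap_2. \tag{15}$$

Apply the first relation in (1) to $f$ and then to $p_2$. This yields

$$p_2'=\Big(\frac{3W^2}A-2A\Big)p_2,\qquad p_1'=\Big(\frac{3W^2}A+A\Big)p_1+2Wf. \tag{16}$$

From (2), the remaining components of $\delta B$ are

$$\delta B_{11}=\Big(\frac{3W^2}A+2A\Big)p_1+Wf,\qquad \delta B_{12}=\frac{3W^2}Ap_2,\qquad \delta B_{22}=-\delta B_{11}-\delta B_{nn}. \tag{17}$$

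**The case $\alpha\equiv0$: second order.** Two exact equations hold on $\mathcal Z_x$ in the background frame. They are (6) minus its background value, and the $(1,1)$ component of (3):

$$10W^2A\,(a_1-A)=12W^2(w_1^2+w_2^2)-|B|^2,\qquad a_1'+a_1^2+2w_1^2=-W^2 .$$

Eliminate $a_1$ and take the quadratic part. On the cones this gives

$$\psi'+2A\psi+2p_1^2=0,\qquad \psi:=\frac{12W^2(p_1^2+p_2^2)-|\delta B|^2}{10W^2A}. \tag{18}$$

From (13), (15) and (17),

$$(p_1^2+p_2^2)^{\displaystyle\cdot}=-2Afp_2,\qquad (|\delta B|^2)^{\displaystyle\cdot}=-36AW^2fp_2,\qquad \dot\psi=\tfrac65fp_2 .$$

The time derivative of (18) is $(\dot\psi)'+3A\dot\psi+8Wp_1p_2=0$. By (15) and (16) it becomes

$$p_2\,\big[\,8AWp_1+3(3W^2-A^2)f\,\big]=0 .$$

If $p_2\not\equiv0$, the bracket vanishes identically. Its time derivative is $4A(3A^2-5W^2)p_2$, so $s\equiv5/3$, which is impossible.

Hence $p_2=0$, and (15) gives $f'=0$ and $p_1=-Af/(2W)$. It follows that

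$$|\delta B|^2=\tfrac32W^2f^2(1+s+s^2),\qquad \psi=-\frac{3f^2(1-s+s^2)}{20A}.$$

Substitution in (18) leaves

$$f^2\,(21s^3-34s^2+12s+3)=0 .$$

The cubic equals $2$ at $s=1$, and $s$ cannot have any other constant value. So $f=0$, and $\delta X=0$. ∎

## 5. Rotating Faster than the Tides

**Proof of Theorem 1.** Let $\mathcal R$ be the ring of complex polynomials in $\Lambda$, $W^{-2}$ and the adapted frame components of $a,w,C,\nabla C,\dots$.

The quantities $X$ and $q$ are represented by elements of $\mathcal R$. Indeed, $S$ is determined by $E$, $w$ and $\Lambda$, and $\dot Ew=-3W^2v$. By (2), (3) and (7), spatial and time derivatives of elements of $\mathcal R$ are again represented in $\mathcal R$.

Let $\mathcal J\subset\mathcal R$ be the ideal of elements that vanish, in every adapted frame, at every rotating event of every non-Killing rigid family. It is closed under differentiation and under infinitesimal frame rotations.

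*Step 1: generic background events.* Let $(X_0,q_0)$ be as in Lemma 3. By Hilbert's basis theorem, finitely many compatibility conditions already isolate $X_0$. They involve finitely many entries of $q$, and they define a complex variety $\mathcal V$ inside $\{WG\ne0\}$.

By Chevalley's semicontinuity theorem [13], the points of $\mathcal V$ that are isolated in their fibre over $q$ form a Zariski open set. Hence there is an algebraic $F$, divisible by $G$, such that $F(X_0,q_0)\ne0$ and every point of $\mathcal V$ with $F\ne0$ is isolated in its fibre.

Suppose $F\ne0$ at some event of a rigid family, and hence nearby. Along each nearby worldline $q$ is constant and $X$ is an isolated point of its fibre, so $X$ is constant. Thus $v=0$ on an open set, and the family is Killing by Lemma 1. This shows that $F\in\mathcal J$.

*Step 2: all admissible background events.* Take any real $(a,w,\Lambda)$ with $w\ne0$ and $\Lambda\ge-2W^2$. These values occur at an event of a background, because a Killing field in constant curvature can have any value and any antisymmetric derivative at one point.

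There is a generic event nearby. By Step 1, some $F\in\mathcal J$ is a nonzero analytic function on the connected adapted frame bundle of this background. Some derivative of $F$ is therefore nonzero at the original event, and that derivative also lies in $\mathcal J$.

*Step 3: uniformity.* Set $C$ and all its derivatives to zero. The image of $\mathcal J$ is an ideal in the Noetherian ring $\mathbb C[a,w,W^{-2},\Lambda]$, so it is generated by the images of some $F_1,\dots,F_m\in\mathcal J$. Let $k$ be the highest order of derivative of $C$ occurring in them.

By Step 2, $\sum|F_j|^2$ is positive on the compact set

$$W=1,\qquad |a|\le K,\qquad -2\le\Lambda\le K,\qquad C=\dots=\nabla^kC=0 .$$

It remains positive when $|\nabla^jC|\le\varepsilon$ for $j\le k$, provided $\varepsilon$ is small enough. No non-Killing family has such data. A constant rescaling of $g$ removes the normalization $W=1$. ∎

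**Proof of Theorem 2.** Rigidity says that $\mathcal L_\xi g=2\xi^\flat\odot\lambda$ on $\mathcal U$ for some 1-form $\lambda$. Since $\xi\neq0$ at the boundary point, $\lambda$ extends smoothly to it. We may therefore write

$$\nabla_\rho\xi_\sigma=\mathcal F_{\rho\sigma}+\lambda_\rho\xi_\sigma ,$$

with $\mathcal F$ antisymmetric and bounded.

Put $N^2=-g(\xi,\xi)$. Up to signs, $a$ and $w$ are the electric and magnetic parts of $\mathcal F/N$. Hence

$$N^2a=\tfrac12d(N^2)-N^2\lambda,\qquad |a|^2-W^2=-\frac{\mathcal F_{\rho\sigma}\mathcal F^{\rho\sigma}}{2N^2}.$$

The gradient of $N^2$ is spacelike, so $N^2|a|$ and $N^2W$ tend to the same positive limit at the boundary point.

Relative to a smooth frame, $u$ has Lorentz factor $O(N^{-1})$. The corresponding boost has norm $O(N^{-1})$ on both vectors and bivectors, so $|\nabla^jC|=O(N^{-2-j})$. Consequently

$$\frac{|a|}W\to1,\qquad \frac\Lambda{W^2}\to0,\qquad \frac{|\nabla^jC|}{W^{2+j}}=O(N^{2+j})\to0 .$$

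Theorem 1, with $K=2$, applies at events sufficiently near the boundary point. ∎

**Proof of Theorem 3.** We continue the family until it reaches a light cylinder. Rescale so that $W=1$ at the given event. Along the observer's worldline $x(t)$, lift a fixed orthonormal frame of $Q$ to $e_i(t)$, with $e_1(0)=T$. Define

$$\Psi(t,V)=\exp_{x(t)}\big(V^ie_i(t)\big).$$

Geodesics that start orthogonal to a rigid family project to geodesics of $Q$ [14]. For small $V$, the $t$-lines of $\Psi$ are therefore observer worldlines. Writing $\tilde g=\Psi^*g$, their rigidity is the equation

$$\tilde g_{tt}^{\,2}\;\partial_t\big(\tilde g_{ij}-\tilde g_{ti}\tilde g_{tj}/\tilde g_{tt}\big)=0 .$$

For each fixed $t$ the left side is analytic in $V$. The equation thus holds on a neighbourhood of the whole segment $t=0$, $V=(\ell,0,0)$, $0\le\ell\le3/2$.

Along the segment, $J=\partial_t\Psi$ is a Jacobi field with $J(0)=u$ and $J'(0)=\pm w\times T$. Choose the frame so that $J'(0)=e_2$. Let $Y_2,Y_3$ be the Jacobi fields with $Y_i(0)=0$ and $Y_i'(0)=e_i$. All three fields are orthogonal to $T$.

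With $\kappa^2=1/6$ and $\ell\le3/2$, we have

$$\cosh\kappa\ell-1<\tfrac15,\qquad \frac{\sinh\kappa\ell}{\kappa\ell}-1<\tfrac1{15}.$$

Comparison of the Jacobi equation with $y''=\kappa^2y$, in the parallel frame, gives

$$|J-Y_2-u|<\tfrac15,\qquad |Y_i/\ell-e_i|<\tfrac1{15},$$

$$|J-u-\ell e_2|<\tfrac3{10},\qquad |J'-e_2|<\tfrac12 .$$

The first pair of bounds shows that $J,Y_2,Y_3$ are independent for $\ell>0$. So $\Psi$ is a local diffeomorphism along the segment, and $\tilde g$ is an Einstein metric near it.

At $\ell=3/2$ the components of $J$ satisfy $J^2-|J^0|>\frac12-\frac{3\sqrt2}{10}>0$, so $J$ is spacelike there. Hence there is a first point at which $J$ is null. At that point $J^0>0.7$ and $|J^3|<0.3$, so that $|J^2|>0.9J^0$ and

$$|g(J,J')|\ge|J^2|-\tfrac12|J|>\big(0.9-\tfrac1{\sqrt2}\big)J^0>0 .$$

The gradient of $\tilde g_{tt}$ at this point is orthogonal to the null vector $J$, by rigidity. It is not a multiple of $J$, since it has a nonzero component along $T$. It is therefore spacelike.

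Theorem 2 applies to $\partial_t$ on the component of $\{\tilde g_{tt}<0\}$ containing the origin. So $u$ is Killing near the initial event, and on all of $\mathcal U$ by Lemma 1. ∎

One consequence concerns scattering. Let $\Lambda\ge0$, and suppose that a single observer with $W\neq0$ measures $C,\dots,\nabla^kC$ to tend to zero along some sequence of events on its worldline. On that worldline $W$ and $\mu$ are constant, so $a$ is bounded along the sequence by (4). Theorem 1 then shows that the entire family is Killing. A spinning Born-rigid test body that escapes to a region of negligible curvature must have been in stationary motion all along.

## 6. Just Killing Observers?

Two examples show that both the nonlinearity of the equations and the signature of the metric are essential.

**Linearized gravity.** In Minkowski spacetime with cylindrical coordinates, let $\xi=\partial_t+\omega\partial_\phi$ with $\omega\ne0$. Away from the axis, put $\sigma=\rho^{-2}\cos2\phi\,dz$ and

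$$\delta g=2\xi^\flat\odot\sigma=-\frac{2\cos2\phi}{\rho^2}\,dt\,dz+2\omega\cos2\phi\,d\phi\,dz .$$

The first term is harmonic, tracefree and divergence free, and the second is pure gauge. So $\delta g$ solves the linearized vacuum equations.

The perturbation leaves the spatial metric of $\xi$ unchanged, and it is regular on the light cylinder. However, $\mathcal L_\xi\delta g=2\xi^\flat\odot\mathcal L_\xi\sigma$, and $\mathcal L_\xi\sigma$ is not closed. No multiple of $\xi$ is therefore Killing to first order.

This is an oscillating solution of (15), and it is excluded at second order by (18). A comparable linearization instability occurs for shear-free fluids [9].

**Euclidean signature.** Let $L_i$ be left-invariant fields on $SU(2)$ with $[L_1,L_2]=L_3$ and cyclic permutations, and let $\sigma_i$ be the dual forms. The metrics of Belinskii, Gibbons, Page and Pope [15],

$$g=H^{-1/2}dr^2+\frac{r^2}4H^{1/2}\sum_i\frac{\sigma_i^2}{1-m_i/r^4},\qquad H=\prod_i\Big(1-\frac{m_i}{r^4}\Big),$$

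are Ricci flat. Choose $(m_1,m_2,m_3)=(m,0,-m)$ with $m\ne0$, and put $\xi=L_1+L_3$. The anisotropic part of the inverse metric then factorizes, just as it does for the separatrices of the Euler top:

$$g^{-1}=H^{1/2}\partial_r^2+\frac4{r^2H^{1/2}}\Big(\sum_iL_i^2-\frac m{r^4}\,\xi\odot(L_1-L_3)\Big).$$

The Casimir $\sum L_i^2$ is invariant, and $[\xi,L_1-L_3]=2L_2$. It follows that

$$\mathcal L_\xi g=2mr^{-4}\,\xi^\flat\odot\sigma_2 .$$

So $\xi$ is rigid. It is not proportional to a Killing field, because $r^{-4}\sigma_2$ is not closed. It rotates, because the coefficient of $\sigma_1\wedge\sigma_2\wedge\sigma_3$ in $\xi^\flat\wedge d\xi^\flat$ is $-(g_{11}^2+g_{33}^2)$.

As $r\to\infty$, both $W$ and $|a|$ are asymptotic to $1/r$, while $|\nabla^jC|=O(r^{-6-j})$. The Euclidean version of Theorem 1 is therefore false. The limiting flat motion has $a$ parallel to $w$, which in Lorentzian vacuum is forbidden by the positivity in (12).

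In particular, no manipulation of the rigidity conditions that is insensitive to signature can prove the Herglotz–Noether theorem in vacuum.

## 7. Concluding Remarks

Under any of the three criteria, observers for whom the Lorentz force analogy of [1] is exact have time-independent gravitoelectromagnetic potentials, and the spacetime they occupy is locally stationary. Theorem 2 needs no smallness assumption, and Theorem 3 has explicit constants. The proof of Theorem 1 does not give numerical values for $k$ and $\varepsilon$.

The unrestricted Lorentzian problem is not settled here. A rotating non-Killing rigid family, if one exists, has no light cylinder and violates the hypotheses of Theorem 1 at every event. The Euclidean example shows that excluding it will again require the Lorentzian signature.
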